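# Iterates of the core model without protomice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Schindler's theorem that a finite iteration of $V$ with countably closed last model restricts to an iteration of $K$. The proof is a single induction and uses only ordinary premice.

## 1. Introduction

Throughout, $\Omega$ is measurable, $K^c$ (built up to $\Omega$) is tame, and $Q$-structures induce an $\Omega$-iteration strategy, hence an $(\Omega+1)$-iteration strategy, for $K^c$. Thus $K^c$ has no Woodin cardinal and $K$ exists [11].

**Theorem (Schindler).** *Let $\pi:V\to M$ come from a finite coarse iteration tree on $V$ living on $V_\Omega$, where $M$ is transitive and ${}^\omega M\subseteq M$. Then there is a normal iteration tree $\mathcal T$ on $K$, of successor length at most $\Omega+1$, whose last model is $K^M=\pi(K)$. Its main branch does not drop, and the branch embedding is $\pi\restriction K$.*

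**Previous work.** Below $0^{\P}$, every universal weasel is an iterate of $K$ (see [10, §8]). Schimmerling and Steel [3] showed that, if there is no inner model with a Woodin cardinal, then $K^c$ is an iterate of $K$. Schindler sketched the theorem above in [5], and published in [6] a version for countably closed models that need not come with an embedding. His is the only proof I know. The comparisons below refer to [5] together with the parts of the covering lemma [1] that it imports.

**What is new.** The proof is simpler in three respects.

1. *There are no protomice.* Schindler proves that a phalanx is iterable by lifting countable hulls of its models into $M$. If a model has an overlapping top extender, its lift may be only a protomouse. The remedy in [1] is to apply that extender to an earlier model, and then translate iteration trees between the resulting mice and the protomice. We apply the extender before lifting and never translate back. Lemma 3 shows that the new model serves in the comparison as well as the old one. Its proof uses the initial segment condition in place of the Dodd parameters and class parameters usually needed for these models (see [4, Chapter 2]).

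2. *There is one inductive statement.* It says, roughly, that $K^M$ embeds into an iterate of $K$ by a map that is the identity below $\nu$. It replaces the two interlocking statements of [5] and the separate argument, involving [7], that $K^M$ does not move. It also identifies the iteration map.

3. *All phalanxes are ordinary.* One ultrapower by a normal measure restores the agreement lost in lifting. So the special phalanxes and special trees of [1] are not needed.

Passing countable hulls into $M$ and comparing there is Schindler's idea, adapted from [1]. The inductive statement is a form of the "conditional strength" of [3].

## 2. Background

We use Mitchell–Steel fine structure [2, 12], with the usual conventions for squashing type III premice. $N|\alpha$ is the initial segment of $N$ of height $\alpha$, and $N\|\alpha$ is its passive version. Trees are normal. An *iterate* is the last model of a tree of length at most $\Omega+1$ that follows the strategy. The main branch embedding of $\mathcal X$ is $i^{\mathcal X}$. We identify an extender on a sequence with the active premouse whose top extender it is. Measurability is always witnessed on the sequence.

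Each model carries a degree $n$ and is $n$-sound. Weasels have height $\Omega$ and degree $0$. A *lifting map* between models of degree $n$ is a cardinal-preserving $\mathrm r\Sigma_0$-elementary map that preserves $\mathrm r\Sigma_{n+1}$ formulas upward. Such maps compose and support the copying construction [9, §2].

Write $S\sim_\mu N$ if $\mu$ is a cardinal of both models and
$$S\|\mu^{+S}=N\|\mu^{+N}.$$
Here $\mu^{+S}$ is the height of $S$ if $\mu$ is its largest cardinal.

### Phalanxes

A *phalanx* $(\vec S,N,\nu)$ consists of a premouse $N$, a cardinal $\nu$ of $N$, and a premouse $S_\mu\sim_\mu N$ for each $\mu<\nu$ measurable in $N$. We require $\nu<\rho_n(N)$ and $\mu<\rho_m(S_\mu)$, where $n$ and $m$ are the respective degrees.

A tree on the phalanx starts from $N$ and uses indices above $\nu$. It follows the normal rules, except that an extender with critical point $\mu<\nu$ is applied to $S_\mu$. Such a $\mu$ is always measurable in $N$. Indeed, the normal measure of the extender is on the current sequence by the initial segment condition. After the first step, the first index used is a cardinal above $\mu^+$, so the measure is indexed below it. Thus this is the usual notion of phalanx, with unused models omitted.

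An *embedding* of $(\vec S',N',\nu')$ into $(\vec S,N,\nu)$ consists of lifting maps $\tau:N'\to N$ and $\tau_\mu:S'_\mu\to S_{\tau(\mu)}$ such that $\tau(\nu')=\nu$ and
$$\tau_\mu(A)\cap\tau(\mu)=\tau(A)\qquad\text{for all }A\in\mathcal P(\mu)\cap N'.$$

The next condition, like proper smallness in [10], serves only to guarantee $Q$-structures. A tame premouse $S$ of degree $n$ and height below $\Omega$ is *small* if one of the following holds:

- $S$ is passive, has a largest cardinal, and has no Woodin cardinal.
- For some $S$-cardinal $\eta<\rho_n(S)$, $S$ has no Woodin cardinal $\le\eta$, and $S=\mathrm{Hull}^S_{n+1}(\eta\cup p)$ for a solid parameter $p$. We then say that $S$ is small *via* $\eta$.

A phalanx is *countably iterable* if every countable phalanx of small premice that embeds into it is $(\omega_1+1)$-iterable. Embeddings compose, so countable iterability pulls back along them.

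### Three standard facts

The following facts belong to the basic theory of $K$. That theory is developed in [10] below one Woodin cardinal, and extended to our setting by the $Q$-structure method of [11]. Schindler's proof rests on the same theory. None of the facts involves $M$ or $\pi$.

Let $A_0$ be Steel's stationary set of inaccessibles [10, §1]. "Almost all" means all but nonstationarily many members of $A_0$. A set $\Gamma\subseteq\Omega$ is *thick* if, for almost all $\alpha$, it contains $\alpha$ and an $\alpha$-club subset of $\alpha^+$. A weasel is *thick* if, for almost all $\alpha$, it computes $\alpha^+$ correctly and $\alpha$ is not measurable in it. An iteration map on a thick weasel that sends $\Omega$ into $\Omega$ has a thick target and fixes a thick set pointwise [10, §3].

**Fact A** ([10, §5]). *For every inaccessible $\theta<\Omega$ there is a thick weasel $B$, elementarily embeddable in $K^c$, such that $B|\theta=K|\theta$ and $B|\theta\subseteq\mathrm{Hull}^B(\Gamma)$ for every thick $\Gamma$.*

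Call such a $B$ a *$\theta$-witness*, and fix one. Its unique iteration strategy is guided by $Q$-structures. If two elementary maps from $B$ into one weasel each fix a thick set pointwise, then they agree on $B|\theta$.

**Fact B** ([10, Theorem 6.9 and §9]). *Every phalanx whose models are initial segments of iterates of $B$ is countably iterable.*

This is the countable form of Steel's theorem on $K^c$-generated phalanxes. As in [3, proof of Lemma 2.4.6], the generating trees may have a common initial part below the exchange ordinals.

Say that $N$ is *matched to $\nu$* if some iterate of $B$ agrees with $N$ below $\nu$.

**Fact C** (comparison and universality; [10, §§3, 6], [11, §2]). *Let $(\vec S,N,\nu)$ be countably iterable, with $N$ matched to $\nu$. Suppose each of its models is either small or a thick weasel elementarily equivalent to $B$. Then its coiteration with $B$ succeeds, giving trees $\mathcal U$ on the phalanx and $\mathcal X$ on $B$. The main branch of $\mathcal U$ does not drop, and its last model is an initial segment of the last model of $\mathcal X$.*

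*If that branch starts at a weasel, then the last models are equal, the main branch of $\mathcal X$ does not drop, and both branch embeddings fix thick sets pointwise.*

We recall why countable iterability suffices here. At a limit stage below $\Omega$, with common part of height $\delta$, the $B$-side supplies an iterable $Q$-structure. Cut the weasels at large successor cardinals and take a countable hull. On a nondropping branch of the collapsed tree, either $\delta$ is not Woodin in the branch model, or $\delta$ exceeds the image of the root's $\eta$. In the second case a tail of the branch behaves just as after a drop. So the branch chosen by the countable phalanx's strategy has a $Q$-structure. By tameness this is the collapse of the given one, and it determines the branch. By absoluteness the branch lies in the hull. Stage $\Omega$ is handled by weak compactness.

## 3. Detectors

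We first isolate the property of $S_\mu$ that prevents the main branch in Fact C from starting at $S_\mu$.

Let $k:S\to N$ have critical point $\mu$, where $S\sim_\mu N$. Call $E$ a *first extender* of $k$ if:

- $(N\|\mathrm{lh}(E),E)$ is a premouse and $\mathrm{lh}(E)$ is a cardinal of $N$;
- $\mathrm{crit}(E)=\mu$, and $E\restriction\nu(E)$ is derived from $k$.

For a branch embedding, the first extender applied along the branch has these properties.

**Lemma 1.** *A map has at most one first extender.*

*Proof.* Let $E$ and $F$ be first extenders. If $\nu(E)=\nu(F)$, they are trivial completions of the same extender. Suppose $\nu(E)<\nu(F)$. Being a premouse extender, $E$ is not of type Z. So the initial segment condition for $F$ puts $E\restriction\nu(E)$ in $N$. This collapses $\mathrm{lh}(E)$ in $N$, a contradiction. ∎

Let $S$, of degree $n$, be an initial segment of an iterate of $B$ by a tree of length less than $\Omega$. If $S$ is a weasel, write $i^S:B\to S$ for the iteration map. Let $\mu<\min(\theta,\rho_n(S))$, and let $\mathcal X$ be any tree on $B$ that follows the strategy. An *$\mathcal X$-map at $\mu$* is an $n$-embedding $k:S\to N$ such that:

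- **(a)** $N$ is an initial segment of a model of $\mathcal X$, $\mathrm{crit}(k)=\mu$, and $S\sim_\mu N$.
- **(b)** $k$ is continuous at the successor cardinals of $S$ below $\rho_n(S)$.
- **(c)** If $S$ is a weasel, then $N$ is a model of $\mathcal X$ reached by a nondropping branch, and $k\circ i^S$ agrees on $B|\theta$ with the embedding of that branch.

Branch embeddings of degree $n$ satisfy (b), because such cardinals are regular for the functions used in the ultrapowers and are never critical points.

**Definition.** $S$ is a *detector at $\mu$* if, for every $\mathcal X$, every $\mathcal X$-map $k:S\to N$ at $\mu$ has a first extender, and that extender is used in $\mathcal X$.

The next lemma is the familiar argument that an iteration map determines its extenders.

**Lemma 2.** *Let $\mu<\theta$, and let $\mathcal T$ be a tree on $B$ all of whose extenders satisfy $\nu(E)\le\mu$. Let $P$, of degree $n$, be an initial segment of its last model. If $P$ is a weasel or $\rho_{n+1}(P)\le\mu<\rho_n(P)$, then $P$ is a detector at $\mu$. In particular, $B$ is a detector at $\mu$.*

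*Proof.* Let $k:P\to N$ be an $\mathcal X$-map at $\mu$. We first find a model $C$, a possibly trivial branch embedding $s:C\to P$ of $\mathcal T$, and a branch embedding $i:C\to N$ of $\mathcal X$, such that
$$k\circ s=i. \tag{1}$$
If $P$ is a weasel, take $C=B$. Then (1) holds on $B|\theta$ by (c), which will be enough.

Otherwise let $C$ be the $(n+1)$-st core of $P$, and let $s$ be the core map. Either $s$ is the identity, or it is the branch embedding of $\mathcal T$ from the last drop onward.

In a solid premouse, $(\rho_{n+1},p_{n+1})$ is the only pair $(\rho,p)$, with $\rho$ a limit ordinal and $p$ a finite set of ordinals $\ge\rho$, such that:

- $p$ is solid;
- $\mathrm{Th}_{n+1}(\alpha\cup p)$ belongs to the premouse for every $\alpha<\rho$;
- $\mathrm{Th}_{n+1}(\rho\cup p)$ does not.

Indeed, given two such pairs, the missing theory of one would be computable from a theory that the other requires to be present (compare [8, §2]).

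These properties pass from $(\rho,p)$ in $P$ to $(\rho,k(p))$ in $N$. Solidity is preserved by $n$-embeddings, the displayed theories are coded by the same subsets of $\mu$ on both sides, and $P\sim_\mu N$. Since $N$ is solid, its core is therefore $C$, with core map $k\circ s$. This map omits $\mu$ from its range, so $N$ is not $(n+1)$-sound. Hence $N$ is a model of $\mathcal X$ on a dropping branch, and its core map is the branch embedding from the last drop onward. This proves (1).

Let $\langle E_\xi:\xi<a\rangle$ and $\langle F_\xi:\xi<b\rangle$ be the extenders applied along $s$ and $i$. Suppose that $\xi\le a$ and the two sequences agree below $\xi$. Then the branches reach the same model $C_\xi$. Let $s_\xi:C_\xi\to P$ and $i_\xi:C_\xi\to N$ be the remaining maps.

The maps $k\circ s_\xi$ and $i_\xi$ agree on the image of $C$, by (1), and both fix the generators of the earlier extenders. So they are equal. In the weasel case this argument gives equality on $C_\xi|\theta$. In particular $i_\xi$ is nontrivial, so $F_\xi$ exists and is a first extender of $k\circ s_\xi$.

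If $\xi<a$, then $E_\xi$ is also a first extender of this map, since $\nu(E_\xi)\le\mu$ and $P\sim_\mu N$. So $E_\xi=F_\xi$ by Lemma 1. By induction we reach $\xi=a$, where $F_a$ is a first extender of $k$. ∎

The following lemma is what removes the protomice.

**Lemma 3.** *Let $S$ be a detector at $\mu$, of degree $0$ and type II, whose top extender $E$ has critical point $\kappa<\mu$. Suppose a tree on $B$ applies $E$ to a detector $P$ at $\kappa$, forming $S'=\mathrm{Ult}_n(P,E)$. Then $S'$ is a detector at $\mu$.*

*Proof.* Let $k:S'\to N$ be an $\mathcal X$-map at $\mu$. Then $k\circ i_E:P\to N$ is an $\mathcal X$-map at $\kappa$. So it has a first extender $F$, which is used in $\mathcal X$.

Put $\ell=\mathrm{lh}(E)$. This is a successor cardinal of $S'$ below $\rho_n(S')$, and $S'|\ell=S\|\ell$. By (b), $k$ maps $S\|\ell$ cofinally into $N|k(\ell)$. Let $E^*$ be the union of the $k$-images of the fragments of $E$, and put
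$$S^*=(N\|k(\ell),E^*).$$
The map $k\restriction S:S\to S^*$ is cofinal and $\Sigma_0$-elementary, and it is the identity on $\kappa^{+S}$. Hence $S^*$ is a type II premouse and $k\restriction S$ is a $0$-embedding [2, §2].

For $A\subseteq[\kappa]^{<\omega}$ in $P$, we have $k(A)=A$, and therefore
$$i_{E^*}(A)\cap[\nu(E^*)]^{<\omega}=k\bigl(i_E(A)\cap[\nu(E)]^{<\omega}\bigr).$$
Also $k(\ell)$ is a cardinal of $N$. So $E^*$ is a first extender of $k\circ i_E$, and $E^*=F$ by Lemma 1.

It follows that $S^*$ is an initial segment of a model of $\mathcal X$, namely the model from which $F$ is taken. Thus $k\restriction S:S\to S^*$ is itself an $\mathcal X$-map at $\mu$. Since $S$ is a detector, this map has a first extender $G$ that is used in $\mathcal X$. The models $S$ and $S'$ have the same subsets of $\mu$, and cardinals of $S^*$ are cardinals of $N$. So $G$ is also a first extender of $k$. ∎

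**Lemma 4.** *In Fact C, suppose that $\nu<\theta$ and each $S_\mu$ is a detector at $\mu$. Then the main branch of $\mathcal U$ starts at $N$. Its embedding $k:N\to R$ therefore satisfies $k\restriction\nu=\mathrm{id}$ and $N\sim_\nu R$.*

*Proof.* Suppose the branch starts at $S_\mu$. Its embedding is then an $\mathcal X$-map at $\mu$, where (c) follows from Facts A and C. By Lemma 1, the first extender applied on this branch is also used in $\mathcal X$. But no extender is used on both sides of a comparison. ∎

## 4. The induction

Choose an inaccessible $\zeta<\Omega$ such that the extenders of the coarse tree lie in $V_\zeta$. Every element of $M$ has the form $\pi(f)(a)$, with $\mathrm{dom}(f)=V_\zeta$ and $a\in V_\zeta^M$. So for every inaccessible $\alpha>\zeta$, the map $\pi$ fixes $\alpha$ and $\alpha^+$ and is continuous at ordinals of cofinality $\alpha$. In particular, $\pi$ fixes a thick set pointwise.

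Assume $\theta>\zeta$, and put $W=\pi(B)$. By the preceding paragraph, $W$ is thick in $V$. In $M$ it is a $\theta$-witness, so Sections 2 and 3 hold in $M$ with $W$ in place of $B$.

A countable phalanx is fixed by $\pi$. Hence it is $(\omega_1+1)$-iterable in $V$ if and only if it is so in $M$. Since ${}^\omega M\subseteq M$, we obtain:

$(*)$ *A phalanx in $M$ is countably iterable in $M$ if and only if it is countably iterable in $V$.*

**Proposition 5.** *For every infinite cardinal $\nu<\theta$ of $W$, there are a tree $\mathcal X$ on $B$, with nondropping main branch and last model $R$, and an elementary $k:W\to R$, such that*
$$k\restriction\nu=\mathrm{id},\qquad W\sim_\nu R,\qquad k\circ\pi=i^{\mathcal X}\ \text{ on }B|\theta.$$

*Proof.* Assume the proposition for all smaller cardinals. Then $W$ is matched to $\nu$. This is trivial for $\nu=\omega$. For $\nu=\mu^{+W}$ it is the clause $W\sim_\mu R$. For limit $\nu$, the trees matching the smaller cardinals cohere below those cardinals, since each proceeds by least disagreement with $W$.

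Let $\mathcal T$ be the tree on $B$ that removes all disagreements with $W$ at indices $\le\nu$. We shall build a countably iterable phalanx $(\vec S,W,\nu)$ in which each $S_\mu$ is a detector.

### Step 1. Choosing the models

Let $\mu<\nu$ be measurable in $W$. Let $\beta(\mu)$ be the least $\beta$ with $\mu<\nu(E^{\mathcal T}_\beta)$, or the last node of $\mathcal T$ if there is none. Let $P_\mu$ be the longest initial segment of $\mathcal M^{\mathcal T}_{\beta(\mu)}$ with $P_\mu\sim_\mu W$.

Thus $P_\mu$ is the model to which the normal rules would apply a further extender with critical point $\mu$ that measures $\mathcal P(\mu)\cap W$. Give it the corresponding degree $n$. Either $P_\mu$ is a thick weasel, or it is $\mu$-sound with $\rho_{n+1}(P_\mu)\le\mu<\rho_n(P_\mu)$. In the second case it is small via $\mu$, as $W$ has no Woodin cardinals. By Lemma 2, $P_\mu$ is a detector at $\mu$.

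Call a model *bad* if it has degree $0$, is of type II, and its top extender has critical point below $\mu$. Start with $S^0=P_\mu$ and the tree $\mathcal T\restriction(\beta(\mu)+1)$. If $S^j$ is bad, extend the tree by using the top extender $E_j$ of $S^j$. Its critical point $\kappa_j<\mu$ is measurable in $W$, by the initial segment condition. The extension is normal, and its new model is
$$S^{j+1}=\mathrm{Ult}(P_{\kappa_j},E_j),$$
formed at the degree of $P_{\kappa_j}$. By coherence, $S^{j+1}\sim_\mu W$. By Lemma 3, $S^{j+1}$ is a detector at $\mu$. It is either a thick weasel or small via $i_{E_j}(\kappa_j)>\mu$.

Suppose $S^{j+1}$ is also bad. Then $\kappa_{j+1}$ lies in the range of $i_{E_j}$ and is below $\mu<i_{E_j}(\kappa_j)$. Hence $\kappa_{j+1}<\kappa_j$. So the process stops after finitely many steps.

Let $S_\mu$ be its last model. It is a detector at $\mu$, it is not bad, and $S_\mu\sim_\mu W$. It is either a thick weasel or small via some $\eta\ge\mu$.

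### Step 2. Moving a countable hull into $M$

**Claim.** *Let $S_\mu$ have degree $n$, and let $\tau:\bar S\to S_\mu$ be a lifting map with $\bar S$ countable. Then there are $R_\mu\in M$ and a lifting map $\tau':\bar S\to R_\mu$ such that:*

- *in $M$, $R_\mu$ is an initial segment of an iterate of $W$;*
- *$R_\mu\sim_\mu W$ and $\mu<\rho_n(R_\mu)$;*
- *$\tau'(A)\cap\mu=\tau(A)\cap\mu$ for every set of ordinals $A\in\bar S$.*

*Lifting the hull.* If $S_\mu$ is a weasel, let $S$ be its initial segment at a successor cardinal above $\mu$ and above the range of $\tau$. Otherwise let $S=S_\mu$. Then $S$ is small. Choose an elementary $\sigma:S_0\to S$, with $S_0$ countable, whose range includes $\mathrm{ran}(\tau)$, $\mu$, and the witnesses to smallness. Say $\sigma(\mu_0)=\mu$.

Let $H$ be the degree $n$ ultrapower of $S_0$ by the extender of length $\mu$ derived from $\sigma$. Its elements are the classes $[a,f]$, where $a\in[\mu]^{<\omega}$ and $f$ has domain $[\mu_0]^{|a|}$. There are canonical maps
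$$S_0\xrightarrow{\ \iota\ }H\xrightarrow{\ \psi\ }S,\qquad \psi([a,f])=\sigma(f)(a).$$
By Łoś's theorem, $\iota$ is an $n$-embedding and $\psi$ is a lifting map. Moreover $\psi\circ\iota=\sigma$, $\iota(\mu_0)=\mu$, and $\psi$ is the identity on $\mu+1$. In particular, $H$ is wellfounded and $H|\mu=W|\mu$.

Such an ultrapower can fail to be a premouse only if $n=0$, $S_0$ has a top extender of type I or II with some critical point $\kappa$, and $\iota$ is discontinuous at $\kappa^{+S_0}$ ([2, §§2–3], [1, §2]). Discontinuity requires $\kappa<\mu_0$, since the functions used have domain of size $\mu_0$ in $S_0$. Type I is then impossible because $\mu_0$ is a limit cardinal of $S_0$. Type II is impossible because $S$ is not bad. So $H$ is a premouse.

Also $H$ is small. This follows from the elementarity of $\iota$ and the fact that $H$ is generated by $\mu\cup\mathrm{ran}(\iota)$.

Finally, $H$ is determined by $S_0$ and $\sigma\restriction\mathcal P(\mu_0)$. The latter is a countable map with values in $\mathcal P(\mu)\cap S\subseteq W\subseteq M$. Hence $H\in M$.

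*Comparing in $M$.* The induction hypothesis at $\mu$ gives $k:W\to R$, where $R$ is an iterate of $B$ and $k\restriction\mu=\mathrm{id}$. Write $\vec W$ and $\vec R$ for the constant sequences. The maps $k$ and $\psi$ embed $(\vec W,H,\mu)$ into $(\vec R,S,\mu)$. The latter phalanx is countably iterable by Fact B. So the former is countably iterable, in $V$ and, by $(*)$, in $M$.

In $M$, Lemma 2 says that $W$ is a detector at every measurable below $\mu$. Applying Lemma 4 there, we obtain a tree $\mathcal Y$ on $W$ and an $n$-embedding
$$h:H\to N\trianglelefteq\mathcal M^{\mathcal Y}_\infty,\qquad h\restriction\mu=\mathrm{id}.$$
All indices used in $\mathcal Y$ exceed $\mu$, because $H|\mu=W|\mu$.

*Restoring agreement.* The model $N$ may have fewer subsets of $\mu$ than $W$ has. To repair this, still in $M$, let $D$ be a total normal measure on $\mu$ from the sequence of $W$. Form $\mathcal Y'$ by first using $D$ and then copying $\mathcal Y$ by $i_D:W\to\mathrm{Ult}(W,D)$. For extenders with critical point below $\mu$, apply the copy to $W$, using the identity on $W$ in the Shift Lemma.

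The copy maps all agree with $i_D$ on $\mu+1$. They fix critical points below $\mu$, and send the others to ordinals $\ge i_D(\mu)$. So $\mathcal Y'$ is a normal tree on $W$. It follows the strategy of $W$, since the pullback of that strategy is, by uniqueness, the one that $\mathcal Y$ follows.

Let $c$ be the last copy map, and let $R_\mu=c(N)$. If $N$ is the whole last model of $\mathcal Y$, this means the whole last model of $\mathcal Y'$. Then $R_\mu$ agrees with $\mathrm{Ult}(W,D)$ below $i_D(\mu)$, which is a cardinal of $R_\mu$ less than $\rho_n(R_\mu)$. Hence $R_\mu\sim_\mu W$. Put
$$\tau'=c\circ h\circ\iota\circ\sigma^{-1}\circ\tau.$$
Since $\psi\circ\iota=\sigma$, and $c$, $h$ and $\psi$ are the identity on $\mu$, we have $\tau'(A)\cap\mu=\tau(A)\cap\mu$. This proves the Claim.

### Step 3. Comparing in $V$

Let a countable phalanx of small premice embed into $(\vec S,W,\nu)$. Apply the Claim to each of the countably many maps into models $S_\mu$. For all other measurables $\mu<\nu$ of $W$, put $R_\mu=W$. The new maps, together with the unchanged map into $W$, embed the countable phalanx into
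$$(\langle R_\mu\rangle,W,\nu).$$
This phalanx belongs to $M$ by countable closure. It is countably iterable by Fact B in $M$ and $(*)$. So the given countable phalanx is $(\omega_1+1)$-iterable.

Thus $(\vec S,W,\nu)$ is countably iterable. Lemma 4 gives $\mathcal X$ and $k:W\to R$ with $k\restriction\nu=\mathrm{id}$ and $W\sim_\nu R$. By Fact C, $R$ is the last model of $\mathcal X$, the main branch does not drop, and both $k$ and $i^{\mathcal X}$ fix thick sets pointwise. So does $\pi$. By Fact A, $k\circ\pi=i^{\mathcal X}$ on $B|\theta$. ∎

## 5. Proof of the theorem

We use the following observation about a normal tree $\mathcal Y$ with nondropping main branch. Suppose $i^{\mathcal Y}$ maps $\nu$ into $\nu$. Let $\gamma$ be the least node with $\mathrm{lh}(E^{\mathcal Y}_\gamma)\ge\nu$, or the last node if there is none. Then
$$\gamma\text{ is on the main branch, and }i^{\mathcal Y}_{\gamma,\infty}\restriction\nu=\mathrm{id}. \tag{2}$$
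Indeed, an extender of length $\ge\nu$ on the main branch has critical point $\ge\nu$, since otherwise $i^{\mathcal Y}$ would send that critical point to an ordinal $\ge\nu$. The first such extender is therefore applied to a node $\ge\gamma$. That node is also $\le\gamma$, since the branch to it uses only extenders of length less than $\nu$. If there is no such extender, the last node is $\gamma$.

Let $\nu$ range over the inaccessibles in $(\zeta,\Omega)$. Given $\nu$, choose an inaccessible $\theta\in(\nu,\Omega)$ and a $\theta$-witness $B$, and take $\mathcal X$ and $k$ from Proposition 5. We have $\pi(K|\nu)=K^M|\nu=W|\nu$, and $k$ is the identity on this model. So $i^{\mathcal X}$ agrees with $\pi$ on $K|\nu$, and the last model of $\mathcal X$ agrees with $K^M$ below $\nu$.

Since $B|\theta=K|\theta$, the part of $\mathcal X$ that uses indices below $\nu$ can be read as a tree $\mathcal T_\nu$ on $K$. It is the tree that removes the disagreements with $K^M$ below $\nu$, with branches chosen by $Q$-structures. Hence it does not depend on $\theta$ or $B$, and the trees $\mathcal T_\nu$ extend one another. Let $\gamma_\nu$ be its last node. By (2), the branch to $\gamma_\nu$ does not drop, and
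$$\mathcal M_{\gamma_\nu}|\nu=K^M|\nu,\qquad i_{0,\gamma_\nu}\restriction(K|\nu)=\pi\restriction(K|\nu). \tag{3}$$

For $\nu<\nu'$, apply (2) to $\mathcal T_{\nu'}$. This shows that $\gamma_\nu$ lies on the branch to $\gamma_{\nu'}$, and that $i_{\gamma_\nu,\gamma_{\nu'}}$ is the identity on $\nu$. So the nodes $\gamma_\nu$ determine a nondropping branch of $\bigcup_\nu\mathcal T_\nu$.

If these nodes are eventually constant, let $\mathcal T$ be the union. Otherwise they are cofinal in $\Omega$, and we let $\mathcal T$ be the union followed by this branch, which is its unique cofinal branch. In both cases $\mathcal T$ has successor length at most $\Omega+1$.

By (3), $i^{\mathcal T}=\pi\restriction K$. This iteration map is cofinal in the last model, so that model has height $\Omega$. By (3) again, it agrees with $K^M$ below every $\nu$. It is therefore $K^M$. ∎
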